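\documentclass[10pt,leqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{notations}[thm]{Notations}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\sE}{\mathcal E}\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}\newcommand{\sH}{\mathcal H}
\newcommand{\sI}{\mathcal I}\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}\newcommand{\sV}{\mathcal V}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\m}{{\bf m}}\newcommand{\pp}{\mathfrak p}
\newcommand{\Cl}{\operatorname{Cl}}\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Hom}{\operatorname{Hom}}\newcommand{\dv}{\operatorname{div}}
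\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[Density function for the second Hilbert-Kunz coefficient]
{Density function for the second coefficient of the Hilbert-Kunz function
of graded rings regular in codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the $\beta$-density function, which Mondal and Trivedi
constructed for the maximal ideal of a toric ring, exists for every standard
graded domain of dimension at least three that is regular in codimension one,
every homogeneous ideal of finite colength and every graded module. The
approximating functions converge locally uniformly outside the countable set
where the HK density function is not differentiable, with an explicit error
bound at every point.

We also prove that the exceptional set cannot be improved as in the toric case:
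(1) for the maximal ideal of a normal ring the jumps of the $\beta$-density
function can be dense in an interval, and (2) at an exceptional point the
approximating sequence can diverge.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Noetherian local or graded ring $R$ of dimension $d$ and characteristic
$p>0$, an ideal $I$ of finite colength and a finitely generated module $M$.
For $q=p^n$, let $I^{[q]}$ be generated by the $q$-th powers of the elements of
$I$. Monsky \cite{Mo} showed that the Hilbert-Kunz (HK) function
$\ell(M/I^{[q]}M)$ equals $e_{HK}(M,I)q^d+O(q^{d-1})$. For normal rings one
more term is known.

\begin{thm}[Huneke-McDermott-Monsky \cite{HMM}]
If $R$ is an excellent normal local domain with perfect residue field, then for
some $\beta(M,I)\in\R$
$$\ell(M/I^{[q]}M)=e_{HK}(M,I)q^d+\beta(M,I)q^{d-1}+O(q^{d-2}).$$
\end{thm}

Chan-Kurano \cite{CK} and Hochster-Yao \cite{HY} weakened normality to
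regularity in codimension one, and Kurano \cite{Ku} related $\beta$ to the
canonical class.

From now on $R$ is a standard graded domain over an algebraically closed field
$k$, with graded maximal ideal $\m$, and $I\subseteq\m$ is homogeneous. The
module $M$ is finitely generated and non-negatively graded. Trivedi \cite{T1}
refined $e_{HK}(R,I)$ to the HK density function
$$f_{R,I}(\lambda)=\lim_{n\to\infty}q^{1-d}\,\ell(R/I^{[q]})_{\fl{\lambda q}},
\qquad \int_0^\infty f_{R,I}(\lambda)d\lambda=e_{HK}(R,I).$$
For $M$ of rank $r$, the corresponding refinement of $\beta(M,I)$ should be
the limit of
\begin{equation}\label{gn}
g_n(M,I)(\lambda)=\frac1{q^{d-2}}\left(\ell(M/I^{[q]}M)_{\fl{\lambda q}}
-r\,q^{d-1}f_{R,I}\Big(\frac{\fl{\lambda q}}q\Big)\right).
\end{equation}

Mondal and Trivedi \cite{MT2} introduced this sequence, and treated the case
where $R$ is the coordinate ring of a projective toric variety, $d\ge3$, $M=R$
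and $I=\m$. They proved that, outside a finite set, it converges locally
uniformly to a continuous function whose integral is $\beta(R,\m)$. Mondal
\cite{Md} asked whether such a $\beta$-density function exists for all graded
modules, and obtained it for the monomial primes of height one in a normal toric
ring, again with $I=\m$. Both proofs count lattice points in polytopes. We know
of no earlier general result outside the toric case.

Here we remove the toric hypothesis and the restrictions on $I$ and $M$. Let
$X=\Proj R$, let $H$ and $K_X$ be the hyperplane class and the canonical class
in the divisor class group $\Cl(X)$, and let $c_1(N)\in\Cl(X)$ be the first
Chern class of the sheaf of a torsion-free module $N$.

\begin{mainthm}
Let $R$ be regular in codimension one and of dimension $d\ge3$. Then
$f=f_{R,I}$ has a right derivative $f'$ everywhere, and the set
$\Sigma=\Sigma(R,I)$ of points where $f$ is not differentiable is countable.
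There is a homomorphism $D\mapsto\tau_D$ from $\Cl(X)$ to the compactly
supported, right continuous functions of bounded variation on $\R$ that are
continuous outside $\Sigma$, such that $\tau_H=f'$ and the following holds.

For $M$ of rank $r$ with torsion submodule $T$, put
$$g_{M,I}=\tau_{c_1(M/T)}-\frac r2\,\tau_{K_X}+f_{T,I},\quad\mbox{where}\quad
f_{T,I}(\lambda)=\lim_{n\to\infty}q^{2-d}\ell(T/I^{[q]}T)_{\fl{\lambda q}}.$$
Then there are constants $c$ and $C$ such that, for all $n$ and all
$\lambda\in\R$,
\begin{equation}\label{main}
|g_n(M,I)(\lambda)-g_{M,I}(\lambda)|\le
C\left(\Big|f'\Big(\lambda+\frac cq\Big)-f'\Big(\lambda-\frac cq\Big)\Big|
+\frac1q\right).
\end{equation}
The sequence $g_n(M,I)$ converges to $g_{M,I}$ uniformly on every compact
subset of $\R\setminus\Sigma$. Moreover
$$\int_0^\infty|g_n(M,I)-g_{M,I}|\,d\lambda=O\Big(\frac1q\Big)\quad\mbox{and}\quad
\int_0^\infty f\Big(\frac{\fl{\lambda q}}q\Big)d\lambda
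=\int_0^\infty f(\lambda)d\lambda+O\Big(\frac1{q^2}\Big).$$
\end{mainthm}

\begin{cor}\label{beta}
With these notations,
$$\ell(M/I^{[q]}M)=r\,e_{HK}(R,I)\,q^d+q^{d-1}\int_0^\infty g_{M,I}(\lambda)d\lambda
+O(q^{d-2}),$$
so $\beta(M,I)=\int_0^\infty g_{M,I}$. If $K_X=aH$ in $\Cl(X)\otimes\Q$, for
instance if $R$ is normal and $\Q$-Gorenstein, then
$g_{R,I}=-\frac a2f'_{R,I}$.
\end{cor}

In the toric case $f_{R,\m}$ is piecewise polynomial \cite{MT1}. So $\Sigma$ is
finite, and we recover the convergence statements of \cite{MT2} and \cite{Md}.
One would like the exceptional set to be finite in general, or at least the
sequence to converge at every point. Both statements are false.

\begin{thm}\label{sharp}
The following hold in every characteristic $p>0$.
\begin{enumerate}
\item For each $d\ge3$ there is a normal ring $(R,\m)$ of dimension $d$, with
$\Proj R$ smooth, such that $f'_{R,\m}$ and $g_{R,\m}$ jump at infinitely many
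points. For $d\ge4$ one can arrange that they jump at every point of
$(\frac87,\frac76)\cap\frac18\Z[\frac1p]$.
\item There are a normal ring $R$ of dimension $3$, an ideal $I$ and an integer
$a$ such that the sequence $g_n(R,I)(a)$ takes each of the values $1$ and $1/p$
infinitely often.
\end{enumerate}
\end{thm}

Any pointwise limit of $g_n(R,\m)$ agrees with $g_{R,\m}$ outside a countable
set. So in (1) no such limit is continuous outside a finite set. Meng and
Mukhopadhyay \cite{MM} proved, by a convexity argument, that HK density
functions are differentiable almost everywhere. Trivedi \cite{T2} found that the
density function of a quadric can be non-smooth at infinitely many points while
being of class $C^2$. In (1), for $d\geq 4$, the function $f_{R,\m}$ is not even
$C^1$ on any subinterval of $(\frac87,\frac76)$.

The plan of the proof, which is to construct a homomorphism on the class group
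and evaluate it on the Frobenius pushforward, is that of \cite{HMM}. The use of
syzygy bundles follows Brenner \cite{Br} and Trivedi \cite{T1}. The difficulty
is that a shift of degree is invisible in the total length, whereas in a single
degree it has the same order as the term we want. To handle it we count the
sections of a Frobenius pullback that survive restriction to a prime divisor.
This count is an analogue of the restricted volumes of \cite{BFJ} and \cite{LM}.
It is monotone in the degree, and its values at the levels $q$ and $pq$ bound
each other after a bounded shift of degree, with no error term.

The paper is organized as follows. Section~2 fixes notations and recalls known
results. Section~3 studies sections along a divisor. In Section~4 we deduce a
two-term asymptotic Riemann-Roch formula for the Frobenius pullbacks of any
vector bundle. Section~5 proves the Main Theorem. Section~6 studies the
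exceptional set and proves Theorem~\ref{sharp}.

\section{Notations and known results}

\begin{notations}\label{not}
\begin{enumerate}
\item The domain $R$ is regular in codimension one and $d\ge3$. So $X$ is a
projective variety of dimension $d-1$, smooth outside a closed set of
codimension two. We write $\deg D=D\cdot H^{d-2}$, and $F:X\to X$ is the
absolute Frobenius morphism.
\item All sheaves are coherent. For $\sF$ torsion-free, $c_1(\sF)\in\Cl(X)$ is
the class of $\det\sF$ on the open set where $X$ is smooth and $\sF$ is locally
free. If $\sF'\subseteq\sF$ have the same rank, $\dv(\sF/\sF')$ is the effective
divisor whose coefficients are the lengths of $\sF/\sF'$ at the points of
codimension one. Its class is $c_1(\sF)-c_1(\sF')$.
\item Estimates involving $O(\ )$ are meant for $|m|\le Aq$, where $A$ is an
arbitrary fixed number. The implied constants may depend on $A$ and on the given
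sheaves or modules, but not on $q$ or $m$. The letter $c$ denotes a positive
integer independent of $q$ and $m$, which may be enlarged from line to line.
\item We put $x_+=\max(x,0)$, and $h(\lambda-)$ is the left limit of a function
$h$ at $\lambda$.
\end{enumerate}
\end{notations}

\begin{thm}[{\cite[Theorem 1.1 and Proposition 2.12]{T1}}]\label{hkd}
Let $S$ be a standard graded $k$-algebra of dimension $e\ge2$, $J$ a homogeneous
ideal of finite colength and $N$ a finitely generated non-negatively graded
module. There is a compactly supported continuous function $f_{N,J}$, with
integral $e_{HK}(N,J)$, such that uniformly in $\lambda$
$$q^{1-e}\ell(N/J^{[q]}N)_{\fl{\lambda q}}=f_{N,J}(\lambda)+O(1/q).$$
\end{thm}

The left side is constant on each interval $[\frac mq,\frac{m+1}q)$. So
$f_{N,J}$ varies by $O(1/q)$ on each such interval, for every $q$, and hence is
Lipschitz.

Part (1) of the next lemma is standard, and part (2) is Kurano's formula
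\cite{Ku}. We include the arguments because $X$ need not be normal.

\begin{lemma}\label{rr}
\begin{enumerate}
\item If $\sF$ is torsion-free of rank $r$ then, for $j\in\Z$,
$$h^0(\sF(j))=r\deg H\,\frac{j_+^{d-1}}{(d-1)!}
+\deg\Big(c_1(\sF)-\frac r2K_X\Big)\frac{j_+^{d-2}}{(d-2)!}+O\big((1+|j|)^{d-3}\big).$$
\item For $Q=p^l$ we have $2c_1(F^l_*\sO_X)=Q^{d-2}(Q-1)K_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $j\le0$ the left side is bounded, and for $j\gg0$ it is the Hilbert
polynomial. A general intersection of $d-2$ hyperplanes is a smooth curve, along
which $X$ is smooth and $\sF$ is locally free. The $(d-2)$-th backward difference
of the Hilbert polynomial is the Euler characteristic of $\sF(j)$ on this curve.
Riemann-Roch and adjunction on the curve give the two coefficients.

(2) We work on the smooth locus. Adding a prime divisor to $D$ changes
$F^l_*\sO(D)$ by a sheaf of length $Q^{d-2}$ at the generic point of that prime
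divisor. Hence $c_1(F^l_*\sO(D))=c_1(F^l_*\sO)+Q^{d-2}D$ for every $D$. Duality
for $F^l$ gives $(F^l_*\sO)^\vee\simeq F^l_*\sO((1-Q)K_X)$. Now compare first
Chern classes.
\end{proof}

\section{Sections along a divisor}

In this section and the next, $\sE$ is any vector bundle on $X$. We put
$$\sE_q=F^{n*}\sE,\qquad h_q(\sF,m)=h^0(X,\sE_q\otimes\sF(m)).$$
As $k$ is perfect, the projection formula gives
\begin{equation}\label{proj}
h_{pq}(\sF,pm+j)=h_q(F_*(\sF(j)),m).
\end{equation}
Choose $b>0$ such that $\sE$ is a subbundle of a direct sum of copies of
$\sO_X(b)$. Then $\sE_q\otimes\sF(m)$ embeds in a fixed number of copies of
$\sF(m+bq)$. Therefore
\begin{equation}\label{small}
h_q(\sF,m)=O(q^{\dim\Supp\sF}),\qquad\mbox{and}\qquad
h_q(\sO_X,m)=0\ \mbox{ for }m<-bq.
\end{equation}
For a prime divisor $D$ with ideal sheaf $\sI_D$, we define
$$\rho_{D,q}(m)=h_q(\sO_X,m)-h_q(\sI_D,m).$$
This is the dimension of the image of $H^0(\sE_q(m))\to H^0(\sE_q(m)|_D)$.
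Multiplication by a linear form not vanishing on $D$ shows that $\rho_{D,q}$ is
nondecreasing.

\begin{lemma}\label{compare}
Let $\sF'\subseteq\sF$ be torsion-free sheaves such that $\sF/\sF'$ is a
torsion-free $\sO_D$-module of rank $e$. There is $c$ such that, for all $q$ and
all $m\in\Z$,
$$e\,\rho_{D,q}(m-c)\le h_q(\sF,m)-h_q(\sF',m)\le e\,\rho_{D,q}(m+c).$$
\end{lemma}

\begin{proof}
The sheaf $\sF/\sF'$ has a filtration whose quotients are torsion-free of rank
one on $D$. So we can assume $e=1$. Let $\sG'\subseteq\sG$ be a second pair of
the same kind. It is enough to find $c$ with
\begin{equation}\label{pair}
h_q(\sF,m)-h_q(\sF',m)\le h_q(\sG,m+c)-h_q(\sG',m+c),
\end{equation}
since we may then take $\sI_D\subset\sO_X$ as either one of the pairs.

Let $\sH\subseteq\sH om(\sF,\sG)$ be the coherent subsheaf of maps that carry
$\sF'$ into $\sG'$, and let $\eta$ be the generic point of $D$. The ring
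$\sO_{X,\eta}$ is a discrete valuation ring, so $\sF_\eta$ is free. Hence an
isomorphism $(\sF/\sF')_\eta\to(\sG/\sG')_\eta$ lifts to an element of
$\sH_\eta$. Choose $c$ such that $\sH(c)$ is globally generated. Then some global
section $u:\sF\to\sG(c)$ of $\sH(c)$ induces a map
$\bar u:\sF/\sF'\to(\sG/\sG')(c)$ that is nonzero at $\eta$. As $\sF/\sF'$ is
torsion-free of rank one on $D$, the map $\bar u$ is injective.

The left side of \eqref{pair} is the dimension of the image of
$H^0(\sE_q\otimes\sF(m))$ in $H^0(\sE_q\otimes(\sF/\sF')(m))$. The map $\bar u$
embeds this image in the corresponding image for $\sG(m+c)$. This proves
\eqref{pair}.
\end{proof}

\begin{prop}\label{sigma}
For each prime divisor $D$ there are a nondecreasing right continuous function
$\sigma_D:\R\to[0,\infty)$ and an integer $c$ such that, for all $q$ and $m$,
$$\sigma_D\Big(\frac{m-c}q\Big)\le\frac{\rho_{D,q}(m)}{q^{d-2}}\le
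\sigma_D\Big(\frac{m+c}q\Big).$$
\end{prop}

\begin{proof}
For $0\le j<p$, the quotient of $F_*(\sO_X(j))$ by $F_*(\sI_D(j))$ is
$F_*(\sO_D(j))$. This is a torsion-free $\sO_D$-module of rank $p^{d-2}$. By
\eqref{proj} and Lemma~\ref{compare}, there is $c_0$ such that
$$p^{d-2}\rho_{D,q}(m-c_0)\le\rho_{D,pq}(pm+j)\le p^{d-2}\rho_{D,q}(m+c_0).$$
Let $r_q(\lambda)=q^{2-d}\rho_{D,q}(\fl{\lambda q})$, a nondecreasing right
continuous function. The inequalities say that
$$r_q(\lambda-c_0/q)\le r_{pq}(\lambda)\le r_q(\lambda+c_0/q).$$
Put $c=2c_0$. Since $c_0/q+c/(pq)\le c/q$, the sequence $r_q(\lambda+c/q)$ is
nonincreasing in $q$, and $r_q(\lambda-c/q)$ is nondecreasing in $q$. Define
$\sigma_D(\lambda)=\inf_q r_q(\lambda+c/q)$. Then
$$r_q(\lambda-c/q)\le\sigma_D(\lambda)\le r_q(\lambda+c/q)
\quad\mbox{for all $q$ and $\lambda$},$$
which gives the stated inequalities. Finally $\sigma_D$ is nondecreasing, and it
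is upper semicontinuous as an infimum of such functions. So it is right
continuous.
\end{proof}

We extend $D\mapsto\sigma_D$ linearly to all Weil divisors with rational
coefficients. If $Z$ is effective then $\sigma_Z$ is nonnegative and
nondecreasing. By \eqref{small}, every $\sigma_D$ vanishes on $(-\infty,-b)$.

\begin{prop}\label{class}
\begin{enumerate}
\item Let $\sF'\subseteq\sF$ be torsion-free of the same rank, and let
$Z=\dv(\sF/\sF')$. There is $c$ such that
$$\sigma_Z\Big(\frac{m-c}q\Big)\le\frac{h_q(\sF,m)-h_q(\sF',m)}{q^{d-2}}\le
\sigma_Z\Big(\frac{m+c}q\Big)+O\Big(\frac1q\Big).$$
\item The function $\sigma_D$ depends only on the class of $D$ in $\Cl(X)$.
\item For each $D$ there is $a>0$ such that
$|\sigma_D(\lambda')-\sigma_D(\lambda)|\le a(\sigma_H(\lambda')-\sigma_H(\lambda))$
whenever $\lambda\le\lambda'$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Filter $\sF/\sF'$ with quotients $\sO_W(j)$, where the $W$ are proper
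subvarieties of $X$. A prime divisor occurs as often as its coefficient in $Z$,
and to these steps we apply Lemma~\ref{compare} and Proposition~\ref{sigma}. At
each other step $\dim W\le d-3$. By left exactness and \eqref{small}, such a step
increases $h_q$ by a nonnegative amount that is $O(q^{d-3})$.

(2) A principal divisor has the form $Z-Z'$, where $Z$ and $Z'$ are the divisors
of two nonzero forms of the same degree $j$. These forms give two inclusions
$\sO_X(-j)\to\sO_X$, and the middle term of (1) is the same for both. Taking
$m=\lceil\lambda q\rceil+c$, we get
$$\sigma_Z(\lambda)\le\sigma_{Z'}\big(\lambda+(2c+1)/q\big)+O(1/q).$$
By right continuity $\sigma_Z\le\sigma_{Z'}$, and by symmetry they are equal.

(3) For $a\gg0$ both classes $aH\pm D$ are effective. So both functions
$a\sigma_H\pm\sigma_D$ are nondecreasing.
\end{proof}

\section{Asymptotic Riemann-Roch for Frobenius pullbacks}

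We put
$$v(\lambda)=\int_{-\infty}^\lambda\sigma_H(t)\,dt\qquad\mbox{and}\qquad
\varepsilon_{q,c}(\lambda)=\sigma_H\Big(\lambda+\frac cq\Big)
-\sigma_H\Big(\lambda-\frac cq\Big)+\frac1q.$$
Note that $\varepsilon_{q,c}(\lambda)$ decreases with $q$, increases with $c$,
and is bounded when $c$ is fixed and $\lambda$ is bounded.

\begin{thm}\label{arr}
Let $\sF$ be torsion-free of rank $r$. There is $c$ such that, for
$\lambda=m/q$,
$$h_q(\sF,m)=r\,q^{d-1}v(\lambda)+q^{d-2}\sigma_{c_1(\sF)-\frac r2K_X}(\lambda)
+O\big(q^{d-2}\varepsilon_{q,c}(\lambda)\big).$$
\end{thm}

\begin{proof}
For $a\gg0$ the sheaf $\sO_X(-a)^r$ embeds in $\sF$ and in $\sO_X^r$. The
divisors of the two quotients have classes $c_1(\sF)+raH$ and $raH$. Apply
Proposition~\ref{class} to both inclusions and subtract. We get
\begin{equation}\label{reduce}
h_q(\sF,m)=r\,h_q(\sO_X,m)+q^{d-2}\sigma_{c_1(\sF)}(\lambda)
+O\big(q^{d-2}\varepsilon_{q,c}(\lambda)\big).
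\end{equation}
So it remains to treat $\sF=\sO_X$.

Apply \eqref{reduce} to $F_*\sO_X$, which has rank $p^{d-1}$. By \eqref{proj}
and Lemma~\ref{rr}~(2),
$$h_{pq}(\sO_X,pm)=p^{d-1}h_q(\sO_X,m)+(pq)^{d-2}\,\frac{p-1}2\,\sigma_{K_X}(\lambda)
+O\big(q^{d-2}\varepsilon_{q,c}(\lambda)\big).$$
Fix $\lambda=m/q$. For each power $q'\ge q$ of $p$, put
$$w_{q'}=\frac{h_{q'}(\sO_X,\lambda q')}{q'^{\,d-1}}+\frac{\sigma_{K_X}(\lambda)}{2q'}.$$
The last estimate, at the level $q'$, says that
$w_{pq'}-w_{q'}=O(\varepsilon_{q',c}(\lambda)/q')$. Since
$\varepsilon_{q',c}\le\varepsilon_{q,c}$, the sequence $w_{q'}$ has a limit
$w_\infty$, and
$$w_q=w_\infty+O(\varepsilon_{q,c}(\lambda)/q).$$

To identify $w_\infty$, write
$$h_{q'}(\sO_X,\lambda q')=\sum_{-bq'\le j\le\lambda q'}
\big(h_{q'}(\sO_X,j)-h_{q'}(\sO_X(-1),j)\big).$$
By Proposition~\ref{class}~(1), this sum divided by $q'^{\,d-1}$ lies, up to
$O(1/q')$, between two Riemann sums of the monotone function $\sigma_H$. Both
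tend to $v(\lambda)$. Hence $w_\infty=v(\lambda)$, and the theorem follows.
\end{proof}

\section{Main theorem}

Let $I$ be generated by forms $a_1,\dots,a_\mu$ of degrees $d_1,\dots,d_\mu$.
From now on $\sE$ is the syzygy bundle, that is, the kernel of the surjection
$\bigoplus_i\sO_X(-d_i)\to\sO_X$. We have locally split exact sequences
\begin{equation}\label{syz}
0\to\sE_q\to\bigoplus_i\sO_X(-qd_i)\xrightarrow{(a_i^q)}\sO_X\to0.
\end{equation}
Put
$$P(\lambda)=\frac{\lambda_+^{d-1}-\sum_i(\lambda-d_i)_+^{d-1}}{(d-1)!}
\qquad\mbox{and}\qquad\tau_D=\sigma_D+(\deg D)\,P'.$$
Since $d\ge3$, the derivative $P'$ exists everywhere and is locally Lipschitz.

\begin{lemma}\label{pseudo}
Let $N\to N'$ be a degree zero map of finitely generated $\Z$-graded modules
whose kernel and cokernel have dimension at most $d-2$. Then
$$\ell(N/I^{[q]}N)_m=\ell(N'/I^{[q]}N')_m+O(q^{d-3}).$$
\end{lemma}

\begin{proof}
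The two lengths are the dimensions of the cokernels of
$\bigoplus_iN_{m-qd_i}\to N_m$ and of the same map for $N'$. In each of the
$\mu+1$ degrees involved, the kernel and cokernel of $N\to N'$ have dimension
$O(q^{d-3})$.
\end{proof}

\begin{lemma}\label{torsion}
Let $T$ be the torsion submodule of $M$ and $N=M/T$. Then $f_{T,I}$ exists, is
compactly supported and Lipschitz, and
$$\ell(M/I^{[q]}M)_m=\ell(N/I^{[q]}N)_m+q^{d-2}f_{T,I}(m/q)+O(q^{d-3}).$$
\end{lemma}

\begin{proof}
If $\dim T\le d-2$ then $f_{T,I}=0$ and Lemma~\ref{pseudo} applies. Otherwise
$\dim T=d-1\ge2$, and Theorem~\ref{hkd}, for the ring $R/\mathrm{ann}\,T$, gives
the assertions about $f_{T,I}$.

The height one primes $\pp$ in the support of $T$ are homogeneous and finite in
number. For each of them $N_\pp$ is free, so there is a retraction
$M_\pp\to T_\pp$. Multiply homogeneous generators of $\Hom_R(M,T)$ by powers of a
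linear form lying outside these primes. This gives $c$ such that
$\Hom_R(M,T)_c$ generates each $\Hom_R(M,T)_\pp$. So the determinant of the
endomorphism of $T_\pp/\pp T_\pp$ induced by $u\in\Hom_R(M,T)_c$ is a nonzero
polynomial function of $u$. As $k$ is infinite, a general $u$ induces an
automorphism of every $T_\pp$.

The map $M\to T(c)\oplus N$ given by $u$ and the projection is then an
isomorphism at all primes of height at most one. Now use Lemma~\ref{pseudo},
Theorem~\ref{hkd} and the Lipschitz property.
\end{proof}

\begin{lemma}\label{expand}
We have $f_{R,I}=(\deg H)P+v$. For each $M$ there is $c$ such that, for
$\lambda=m/q$,
$$\ell(M/I^{[q]}M)_m=r\,q^{d-1}f_{R,I}(\lambda)+q^{d-2}g_{M,I}(\lambda)
+O\big(q^{d-2}\varepsilon_{q,c}(\lambda)\big).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{torsion} we can assume that $M$ is torsion-free. Let $\sF$ be its
sheaf. Then $M$ has finite colength in $\bigoplus_jH^0(\sF(j))$. By
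Lemma~\ref{pseudo} and \eqref{syz},
$$\ell(M/I^{[q]}M)_m=h^0(\sF(m))-\sum_ih^0(\sF(m-qd_i))+h_q(\sF,m)+O(q^{d-3}).$$
By Lemma~\ref{rr}~(1), this equals
\begin{equation}\label{length}
r\,q^{d-1}(\deg H)P(\lambda)+q^{d-2}\deg\Big(c_1(\sF)-\frac r2K_X\Big)P'(\lambda)
+h_q(\sF,m)+O(q^{d-3}).
\end{equation}
Substitute Theorem~\ref{arr}. For $M=R$ the leading term gives
$f_{R,I}=(\deg H)P+v$, and the second assertion follows.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
By Lemma~\ref{expand}, the right and left derivatives of $f$ at $\lambda$ are
$\tau_H(\lambda)$ and $\tau_H(\lambda-)$. So $\Sigma$ is the set of jumps of the
monotone function $\sigma_H$, and is countable. By Proposition~\ref{class},
$D\mapsto\tau_D$ is a homomorphism on $\Cl(X)$. Each $\tau_D$ is right
continuous, locally of bounded variation, and continuous outside $\Sigma$.

Write $g_n=g_n(M,I)$, $g=g_{M,I}$ and $\lambda_n=\fl{\lambda q}/q$.
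Lemma~\ref{expand} says that
$g_n(\lambda)=g(\lambda_n)+O(\varepsilon_{q,c}(\lambda_n))$. By
Proposition~\ref{class}~(3), and since $P'$ and $f_{T,I}$ are locally Lipschitz,
$g(\lambda)-g(\lambda_n)=O(\varepsilon_{q,1}(\lambda))$. Hence, on every bounded
interval,
\begin{equation}\label{eps}
g_n(\lambda)-g(\lambda)=O(\varepsilon_{q,c+1}(\lambda)).
\end{equation}
If $V$ is compact and disjoint from $\Sigma$, then $\sigma_H$ is continuous at
every point of $V$. So $\varepsilon_{q,c+1}\to0$ uniformly on $V$, and $g_n\to g$
uniformly on $V$.

The functions $g_n$ all vanish outside one interval $[0,A_0]$, because $I^{[q]}$
contains $\m^{A_1q}$ for some fixed $A_1$. So $g$ vanishes outside
$[0,A_0]\cup\Sigma$, and by right continuity outside $[0,A_0]$. If $\pp$ is the
ideal of a prime divisor $D$, then $\tau_D=g_{R,I}-g_{\pp,I}$. So every $\tau_D$
is compactly supported.

On a bounded interval $\sigma_H-f'$ is Lipschitz. Therefore \eqref{eps} gives
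\eqref{main} on $[0,A_0]$, and elsewhere the left side of \eqref{main} is zero.
Since $\sigma_H$ is nonnegative and nondecreasing,
$$\int_0^{A_0}\Big(\sigma_H\big(\lambda+\tfrac cq\big)-\sigma_H\big(\lambda-\tfrac cq\big)\Big)
d\lambda\le\frac{2c}q\,\sigma_H(A_0+c).$$
So \eqref{eps} also gives $\int|g_n-g|=O(1/q)$.

Finally,
$$\int f(\lambda_n)d\lambda=\sum_{m\in\Z}\frac1{2q}
\Big(f\big(\tfrac mq\big)+f\big(\tfrac{m+1}q\big)\Big).$$
The $m$-th term differs from the integral of $f$ over $[\frac mq,\frac{m+1}q]$ by
at most $q^{-2}$ times the variation of $f'$ on this interval. As $f'$ has
bounded variation, the total error is $O(1/q^2)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{beta}]
Integrating \eqref{gn} gives
$$\int_0^\infty g_n(M,I)\,d\lambda=\frac{\ell(M/I^{[q]}M)}{q^{d-1}}
-rq\int_0^\infty f(\lambda_n)d\lambda.$$
The two integral estimates of the Main Theorem now give the expansion. If
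$K_X=aH$ in $\Cl(X)\otimes\Q$ then $\tau_{K_X}=a\tau_H=af'$.
\end{proof}

\begin{rmk}
Since $\int\tau_H=\int f'=0$, the map $D\mapsto\int\tau_D$ factors through
$\Cl(X)/\Z H$, which is $\Cl(R)$ for normal $R$. By Corollary~\ref{beta} it is
the homomorphism of \cite{HMM}.

The theorem does not extend to all reduced rings. Monsky's example \cite{Mo},
with variables adjoined, is $k[x,y,z_1,\dots,z_{d-1}]/(x^5-y^5)$ for
$p\equiv\pm2 \pmod 5$. Its HK function is eventually $5q^d-4q^{d-1}$ and
$5q^d-6q^{d-1}$ in turn, so $\beta$ does not exist.
\end{rmk}

\section{Some properties and examples}

\subsection{The exceptional points}

\begin{prop}\label{jump}
Let $\lambda\in\Sigma(R,I)$ and $\theta_n=\lambda q-\fl{\lambda q}$.
\begin{enumerate}
\item If $aK_X-H$ is an effective class for some $a\in\Z$, then $g_{R,I}$ jumps
at $\lambda$.
\item If $\liminf\theta_n>0$, for instance if $\lambda\in\Q\setminus\Z[\frac1p]$,
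then $g_n(R,I)(\lambda)$ converges to $g_{R,I}(\lambda-)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The function $a\sigma_{K_X}-\sigma_H$ is nondecreasing and $\sigma_H$ has a
positive jump at $\lambda$. So $\sigma_{K_X}$ jumps at $\lambda$.

(2) Let $m=\fl{\lambda q}$. For $\sF$ torsion-free of rank $r$, put
$$\psi_q(\sF)=q^{2-d}h_q(\sF,m)-rq\,v(m/q)-\sigma_{c_1(\sF)-\frac r2K_X}(\lambda-).$$
By \eqref{length} it is enough to show $\psi_q(\sO_X)\to0$. The function $\psi_q$
is additive on direct sums. By Proposition~\ref{class}~(1), we have
$\psi_q(\sF')\le\psi_q(\sF)+o(1)$ if $\sF'\subseteq\sF$ have the same rank.

Let $c$ be the constant of Theorem~\ref{arr} for $\sO_X$, and let $a>c$. Apply
that theorem in degree $m-a$. The error involves only points tending to $\lambda$
from the left, so it is $o(q^{d-2})$. Also
$q\big(v(\frac mq)-v(\frac{m-a}q)\big)\to a\sigma_H(\lambda-)$. Hence
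$\psi_q(\sO_X(-a))\to0$, and so $\psi_q(\sO_X)\ge-o(1)$.

Next fix $Q=p^l$ with $Q\theta_n>c$ for all large $n$, and let
$\sG=F^l_*\sO_X$. Then $h_q(\sG,m)=h_{Qq}(\sO_X,Qm)$ and
$\frac mq+\frac c{Qq}<\lambda$. By Lemma~\ref{rr}~(2),
$c_1(\sG)-\frac12Q^{d-1}K_X=-\frac12Q^{d-2}K_X$ in $\Cl(X)\otimes\Q$. So
Theorem~\ref{arr} at the level $Qq$ gives $\psi_q(\sG)\to0$. For $a\gg0$ the sheaf
$\sG$ contains $\sO_X\oplus\sO_X(-a)^{Q^{d-1}-1}$. Therefore
$\psi_q(\sO_X)\le o(1)$.
\end{proof}

\subsection{Infinitely many jumps}

The construction was suggested by Han's computation \cite{Ha} of the syzygies of
$x^a,y^b,(x+y)^c$. We need only one explicit syzygy.

Put $z=x+y$. Let $S$ be the blow-up of $\PP^2=\Proj k[w,x,y]$ at the three points
of the line $w=0$ cut out by $x$, $y$ and $z$. Let $E_1,E_2,E_3$ be the
exceptional curves, $L$ the pullback of a line, and
$$H_0=9L-3E_1-3E_2-E_3,\qquad H_1=9L-2E_1-2E_2-E_3.$$
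Each of these is a combination with positive coefficients of the base point free
classes $L$ and $L-E_j$, so it is ample by Nakai's criterion. Setting $w=1$, we
have for $0\le i\le m$
$$H^0(S,(m-i)H_0+iH_1)=\bigoplus_{u=0}^{9m}V(m,u,i),$$
where $V(m,u,i)$ is the space of forms of degree $u$ in $x,y$ that are divisible
by $(xy)^{(u-6m-i)_+}z^{(u-8m)_+}$.

\begin{notations}
With the grading given by $m$, let
$$B_3=\bigoplus_{m\geq 0}\ \bigoplus_uV(m,u,0)\qquad\mbox{and}\qquad
B_4=\bigoplus_{0\le i\le m}\ \bigoplus_uV(m,u,i).$$
These are the section rings of $H_0$ on $S$ and of the tautological ample class
on $Y=\PP(\sO(H_0)\oplus\sO(H_1))$. So they are normal, of dimensions $3$ and
$4$. For $d\ge5$, let $B_d$ be the Segre product of $B_4$ with a polynomial ring
in $d-3$ variables.
\end{notations}

These rings are standard graded. Indeed, for nonzero ideals $J_1,\dots,J_t$
generated by linear forms, Conca and Herzog \cite[Lemma 3.2]{CH} proved that
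$J_1\cdots J_t=\bigcap_\Lambda(\sum_{j\in\Lambda}J_j)^{|\Lambda|}$, where
$\Lambda$ runs over the nonempty subsets of $\{1,\dots,t\}$. So
$H^0((m-i)H_0+iH_1)$ is the part of degree $9m$ of the ideal
$$(w,x)^{3m-i}(w,y)^{3m-i}(w,z)^m(w,x,y)^{2m+2i}.$$
Hence it is spanned by products of $m-i$ sections of $H_0$ and $i$ sections of
$H_1$.

\begin{lemma}\label{corner}
Let $R=B_d$ with $d\in\{3,4\}$. Let $q_0>16$ be a power of $p$, let $b$ be an
integer prime to $p$ with $0<b<q_0$, and put $s=(2q_0-b-1)/(8q_0)$. Assume that
$0<(6s-1)q_0<1$ if $d=3$, and that $\frac17<s<\frac16$ if $d=4$. Then
$1+s\in\Sigma(R,\m)$.
\end{lemma}

\begin{proof}
Generate $\m$ by a basis of $R_1$ that is homogeneous in $u$ and $i$. Let
$q=Qq_0$, and let $N=\bigoplus_mH^0(\sE_q(m))$ be the module of syzygies of the
$q$-th powers of this basis. It is graded by $(m,u,i)$, with $i=0$ if $d=3$. Let
$\zeta(m,u,i)$ be its Hilbert function.

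\smallskip\noindent\underline{Step 1: a range of degrees}. Put
$$\xi=\frac{u-2q+bQ}Q,\qquad\eta=\frac{6sq+i-q}Q,\qquad\mbox{so that}\quad
\frac iq=1-6s+\frac\eta{q_0}.$$
Let $\Omega$ be the set of real $(\xi,\eta)$ with $\max(0,2\eta-1)<\xi<\eta$,
subject to $\eta=(6s-1)q_0$ if $d=3$, and to $0<1-6s+\eta/q_0<s$ if $d=4$. By
hypothesis $\Omega$ is a nonempty open interval if $d=3$, and a nonempty open
plane region if $d=4$. On $\Omega$ we have $0<\xi<\eta<1$.

Let $(\xi,\eta)$ stay in a fixed compact subset of $\Omega$, and let $t$ be an
integer with $|t-sq|\le2$. Put $\alpha=u-6t-i$ and $\gamma=u-8t$. Then
$$\frac uQ=2q_0-b+\xi,\qquad\frac\alpha Q=q_0-b+\xi-\eta+O\Big(\frac1Q\Big),\qquad
\frac\gamma Q=1+\xi+O\Big(\frac1Q\Big).$$
Also $sq_0\geq q_0/8>2$. So for large $Q$ we have
\begin{gather*}
q\le u<2q,\qquad u\le9t,\qquad0\le i\le t<q,\\
0\le\alpha\le q-bQ,\qquad Q\le\gamma\le2Q,\qquad u<2\alpha+(b+1)Q.
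\end{gather*}

\smallskip\noindent\underline{Step 2: in this range
$\zeta(q+t,u,i)=(8t-8sq+1)_+$}. Since $u<2q$ and $i<q$, only the basis elements
in $V(1,0,0)$ and $V(1,1,0)$ contribute, and we may take them to be $1,x,y$. The
space $V(t,u,i)$ consists of the forms divisible by $(xy)^\alpha z^\gamma$, and
$V(t,u-q,i)$ consists of all forms of degree $u-q$. So $\zeta(q+t,u,i)$ is the
dimension of the space of syzygies of degree $u$ of
$$x^q,\quad y^q,\quad(xy)^\alpha z^\gamma\qquad\mbox{in }k[x,y].$$

Write $x^b-(-y)^b=zG$. As $p\nmid b$, the form $G$ is not divisible by $z$.
Raising to the power $Q$ and multiplying by $(xy)^{q-bQ}z^{\gamma-Q}$, we get
$$y^{q-bQ}z^{\gamma-Q}\cdot x^q-(-1)^{bQ}x^{q-bQ}z^{\gamma-Q}\cdot y^q
-(xy)^{q-bQ-\alpha}G^Q\cdot(xy)^\alpha z^\gamma=0.$$
The three coefficients have no common zero on $\PP^1$, and the relation has
degree $2q-(b+1)Q+\gamma=8sq+\gamma$. The syzygy bundle of the three forms on
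$\PP^1$ has rank two and degree $-(2q+2\alpha+\gamma)$. So it has the subbundle
$\sO(-8sq-\gamma)$, with quotient $\sO(-2\alpha-(b+1)Q)$. Since
$u<2\alpha+(b+1)Q$, the quotient has no sections in degree $u$. The dimension is
therefore $(u-8sq-\gamma+1)_+$, as claimed.

\smallskip\noindent\underline{Step 3: the other degrees cannot cancel this}. Let
$l\in k[x,y]$ be a linear form not proportional to $x$, $y$ or $z$. Let
$e_1=1\in V(1,0,0)$, and let
$$e_2=x^3y^3zl^2\in V(1,9,0)\ \mbox{ if }d=3,\qquad
e_2=x^2y^2zl^4\in V(1,9,1)\ \mbox{ if }d=4.$$
On $S$, the section $e_1$ vanishes only along the $E_j$ and the strict transform
of $w=0$, while $e_2$ vanishes only along strict transforms of lines through
$x=y=0$. On $Y$ they vanish along the preimages of these curves and along two
different sections of $Y\to S$. So their divisors have no common component, and
$e_1,e_2$ is a regular sequence on the normal ring $R$. It is also regular on
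$N$, because $N$ is the kernel of a map of free modules. Hence
$\bar N=N/(e_1,e_2)N$ has, in degree $(m+1,u,i)$, dimension
\begin{equation}\label{mixed}
\zeta(m+1,u,i)-\zeta(m,u,i)-\zeta(m,u-9,i')+\zeta(m-1,u-9,i'),\qquad i'=i-(d-3).
\end{equation}

Take $m=q+\fl{sq}$, and let $j=8\fl{sq}-8sq\in\{-7,\dots,0\}$. If $(\xi,\eta)$
lies in a fixed compact subset of $\Omega$ and $Q$ is large, Step~2 applies to all
four terms. So \eqref{mixed} equals $(j+9)-2(j+1)_+\ge2$. A suitable compact
subset contains at least $\delta q^{d-2}$ pairs $(u,i)$, for some $\delta>0$ and
all large $q$. Therefore
$$h_q(\sO_X,m+1)-2h_q(\sO_X,m)+h_q(\sO_X,m-1)=\dim\bar N_{m+1}\ge2\delta q^{d-2}.$$
By Proposition~\ref{class}~(1), we get
$\sigma_H(\frac{m+c}q)-\sigma_H(\frac{m-c}q)\ge2\delta-O(1/q)$. Since
$m/q\to1+s$, the function $\sigma_H$ jumps at $1+s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}~(1)]
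We take $R=B_d$. Then $\Proj R$ is $S$, $Y$ or $Y\times\PP^{d-4}$, which is
smooth.

Let $d=3$. The hypothesis of Lemma~\ref{corner} says that $3b=2q_0-j$ with
$j\in\{4,5,6\}$, and then $s=\frac16+\frac{j-3}{24q_0}$. For $p\ne3,5$ take $q_0$
to be an even power of $p$ and $j=5$. For $p=5$ take $q_0$ to be an odd power and
$j=4$. For $p=3$ take $j=6$. In each case $b$ is an integer prime to $p$ for all
large such $q_0$. So $\Sigma$ is infinite.

Let $d=4$, and let $s\in(\frac17,\frac16)\cap\frac18\Z[\frac1p]$. For large
$q_0$, the number $8sq_0$ is an integer divisible by $p$. Then $b=2q_0-8sq_0-1$
is prime to $p$ and $0<b<q_0$. So $1+s\in\Sigma$.

Let $d\ge5$. The function
$\lim_nq^{1-d}\dim(\m^{[q]})_{\fl{\lambda q}}$ differs from $-f_{R,\m}$ by a
polynomial on $(0,\infty)$. As in \cite{T1}, it is multiplicative for Segre
products, since each graded piece of $\m^{[q]}$ is the tensor product of the
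pieces for the two factors. For the polynomial ring it equals
$(d-3)(\lambda-1)^{d-4}/(d-4)!$ on $(1,2)$, which is smooth and positive. So the
points found for $B_4$ lie in $\Sigma(B_d,\m)$.

By Proposition~\ref{jump}~(1), it remains to check that $-9K_X-H$ is effective.
On $S$ we have
$$-9K_S-H_0=8(L-E_1-E_2-E_3)+10L+2E_1+2E_2.$$
Let $Y_0$ and $Y_1$ be the two sections of $\pi:Y\to S$ given by the summands,
labelled so that $H=Y_1+\pi^*H_0$. Then $K_Y=\pi^*K_S-Y_0-Y_1$, and
$$-9K_Y-H=9Y_0+8Y_1+\pi^*(-9K_S-H_0).$$
Both classes are effective. Effectivity is preserved on passing to the product
with $\PP^{d-4}$.
\end{proof}

\subsection{A divergent sequence}

Here we use the Fourier-Mukai transform. The idea of looking at divisorial jump
loci comes from the relation between jump loci and critical points of
cohomological rank functions, due to Jiang and Pareschi \cite{JP}.

\begin{proof}[Proof of Theorem~\ref{sharp}~(2)]
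By Oort \cite{O}, there is a supersingular abelian surface $X$, defined over
$\overline{\F}_p$, on which Frobenius acts nontrivially on $H^1(X,\sO_X)$. (One
takes the quotient of the square of a supersingular elliptic curve by a subgroup
$\alpha_p$ whose tangent direction is not rational over $\F_{p^2}$.) Since $X$ is
supersingular, for some $j\ge1$ it has a model over $\F_{p^{2j}}$ whose Frobenius
endomorphism is the multiplication $[p^j]$. The same then holds for the dual
surface $\hat X$.

Let $\varphi_n:X_n=X^{(p^{-n})}\to X$ be the $n$-fold relative Frobenius, and let
$\hat\varphi_n:\hat X\to\hat X_n$ be its dual. For a vector bundle $\sV$ on $X$ we
have $h^0(F^{n*}\sV)=h^0(\varphi_n^*\sV)$. The differential of $\hat\varphi_1$ at
the origin is the map $\varphi_1^*$ on $H^1(\sO)$, which is nonzero. Choose a
curve $\Gamma\subset\hat X$ through the origin, smooth there, whose tangent line
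is not killed by this differential.

\smallskip\noindent\underline{Step 1: a bundle}. Let $\sP$ be the Poincar\'e
bundle on $X\times\hat X$, and let $\sG$ be a sufficiently ample line bundle on
$\Gamma$. Then $\Phi(\sG)=Rp_{1*}(\sP\otimes p_2^*\sG)$ is a nonzero vector
bundle. Let $\sV$ be its dual. For an isogeny $\varphi:X'\to X$ we have
$\varphi^*\Phi(\sG)\simeq\Phi'(\hat\varphi_*\sG)$, where $\Phi'$ is the transform
for $X'$ \cite[(3.4)]{Mu}. The derived pushforward of the Poincar\'e bundle to
$\hat X'$ is the residue field $k(0)$ of the origin, placed in degree $2$
\cite[\S13]{Mum}. So, by the projection formula,
$H^2(\Phi'(\hat\varphi_*\sG))\simeq\hat\varphi_*\sG\otimes k(0)$. By Serre duality
$$h^0(F^{n*}\sV)=h^2(\varphi_n^*\Phi(\sG))=\ell(\sO_{\Gamma\cap\ker\hat\varphi_n}).$$

Let $n$ be a multiple of $2j$ and $q=p^n$. Then $\varphi_n=[p^{n/2}]$ and
$\varphi_{n+1}=[p^{n/2}]\circ\varphi_1$. So $\hat\varphi_n$ is the Frobenius
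endomorphism of $\hat X$ over $\F_q$, and
$\hat\varphi_{n+1}=\hat\varphi_1\circ\hat\varphi_n$. Let $\mathfrak n$ be the
ideal of the origin and $J$ the ideal of $\ker\hat\varphi_1$. Both are defined
over $\F_q$ and are supported at the origin. Hence the kernels of $\hat\varphi_n$
and $\hat\varphi_{n+1}$ have the ideals $\mathfrak n^{[q]}$ and $J^{[q]}$. By the
choice of $\Gamma$, both $\mathfrak n$ and $J$ generate the maximal ideal of the
discrete valuation ring $\sO_{\Gamma,0}$. Therefore
\begin{equation}\label{osc}
h^0(F^{n*}\sV)=h^0(F^{(n+1)*}\sV)=p^n\qquad\mbox{whenever }2j\mid n.
\end{equation}

\smallskip\noindent\underline{Step 2: an ideal}. Choose a very ample $\sO_X(1)$
whose section ring $R$ is standard graded. This ring is normal of dimension $3$.
Let $r$ be the rank of $\sV$, and choose $b>0$ such that $\sV^\vee(b)$ is globally
generated. Then $r+1$ general sections generate $\sV^\vee(b)$ outside a finite
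set. The dual map $\sV\to\sO_X(b)^{r+1}$ is injective. Its cokernel has rank one,
has local projective dimension at most one, and is locally free outside a finite
set. So it is torsion-free and embeds in $\sO_X(a)$ for some $a>b$. We get an
exact sequence
$$0\to\sV\to\sO_X(b)^{r+1}\to\sO_X(a),$$
where the last map is given by forms $a_0,\dots,a_r$ of degree $a-b$. Since $F$
is flat, the sequence stays exact under $F^{n*}$.

Let $I=(a_0,\dots,a_r)+\m^{a+1}$. The summand $\m^{a+1}$ contributes nothing to
$I^{[q]}$ in degree $aq$. As $h^0(\sO_X(m))=m^2H^2/2$ for $m>0$, we have for
every $n$
$$\ell(R/I^{[q]})_{aq}=\kappa q^2+h^0(F^{n*}\sV),\qquad
\kappa=\big(a^2-(r+1)b^2\big)H^2/2.$$
By \eqref{osc}, $f_{R,I}(a)=\kappa$. So $g_n(R,I)(a)=h^0(F^{n*}\sV)/q$. This
equals $1$ for $n\equiv0$ and $1/p$ for $n\equiv1\pmod{2j}$.
\end{proof}

\begin{rmk}
We do not know whether the jumps can be dense in an interval when $d=3$, nor
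whether $g_n(R,I)$ can diverge at infinitely many points. By
Proposition~\ref{jump}~(2), a point of divergence must lie in $\Sigma(R,I)$ and
have arbitrarily long runs of zeros in its expansion to the base $p$.
\end{rmk}

\end{document}
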